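# The limit law of probabilistic zero forcing on random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** English, MacRury and Prałat determined the propagation time of probabilistic zero forcing on $G(n,p)$, for $np\gg\log n$, up to a constant factor. We determine its asymptotic distribution, without rescaling, for every $p$ at or above the connectivity threshold. In particular, with $d=np$, the propagation time is
$$\log_4(1/p)+\log_2\log d+\frac{15}{64(\log 2)^3}\cdot\frac{\log n\,\log d}{d}$$
up to an error that is bounded in probability.

## 1. Introduction

In *probabilistic zero forcing*, introduced by Kang and Yi [7], each vertex of a graph is blue or white. In a round that starts with blue set $B$, every $u\in B$ forces each of its white neighbours independently with probability $|N[u]\cap B|/\deg u$. All forced vertices then turn blue.

We run the process on $G=G(n,p)$ from one fixed blue vertex $v$. Let $T$ be the number of rounds until all non-isolated vertices are blue. If $G$ is connected, $T$ is the usual propagation time $pt_{pzf}(G,v)$. Throughout, $d=np$, $\log$ is the natural logarithm, and "whp" means with probability tending to 1. The symbols $O_P$ and $o_P$ refer to boundedness and convergence in probability.

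### Previous results

Geneson and Hogben [5] bounded the expected propagation time by $O(\log^2 n)$ for constant $p$. Chan et al. [3] showed that it is $\Theta(\log\log n)$ for $K_n$. Narayanan and Sun [8] proved that it is at least $\log_2\log_2 n$ for every connected graph. To our knowledge, the best result for $G(n,p)$ is that of English, MacRury and Prałat [4, Theorem 1.3]: if $d\gg\log n$, then whp
$$(1-o(1))\max\{\log_2\log_2 n,\ \log_4(1/p)\}\le T\le(1+o(1))\big(\log_2\log_2 n+\log_3(1/p)\big).$$
These bounds agree to first order only when $p=(\log n)^{-o(1)}$.

### New results

Our main theorem involves a growth rate $\lambda(d)$ and a family of random variables $\Theta_q$.

**The growth rate.** For an integer $D\ge1$, the *star chain* on $\{1,\dots,D+1\}$ is
$$Y_{j+1}=Y_j+\mathrm{Bin}(D+1-Y_j,\ Y_j/D),$$
absorbed at $D+1$. It counts the blue vertices of a star with $D$ leaves and a blue centre. Take $Y_0=2$, and take $D$ to be the random variable $D^*=1+\mathrm{Po}(d)$. For $d>1$, let $\lambda=\lambda(d)>1$ be the unique solution of
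$$\sum_{j\ge1}\lambda^{-j}\,\mathbb E(Y_j-Y_{j-1})=1.\tag{1}$$
A solution exists because the left side equals $d$ at $\lambda=1$.

**The limit variables.** For $q\in[0,1]$, let $\chi_1,\chi_2,\dots$ be independent Bernoulli$(q)$ variables, and put
$$\Psi(b)=3b-2+2\sum_{i\le\binom{b-1}{2}}\chi_i .$$
Given $\Psi$, run the Markov chain $\beta_0=1$, $\beta_{t+1}=\beta_t+\mathrm{Po}(\Psi(\beta_t))$. Define
$$\Theta_0=\lim_{t\to\infty}2^{-t}\sqrt{\beta_t}\quad(q=0),\qquad \Theta_q=\lim_{t\to\infty}2^{-t}\log\beta_t\quad(q>0).$$
By Lemma 4, these limits exist, lie in $(0,\infty)$ and have no atoms.

**Theorem 1.** *Suppose that $d\ge\log n-O(1)$ and $p\to q\in[0,1]$. Put $\tau=\log_{\lambda(d)}(1/p)$ if $q=0$, and $\tau=0$ if $q>0$. The process can be coupled with a copy $\Theta$ of $\Theta_q$, independent of $G$, so that whp*
$$T=\big\lceil\,\tau+\log_2\log(d\log n)-\log_2\Theta\,\big\rceil.\tag{2}$$

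**Theorem 2.** *As $d\to\infty$,*
$$\lambda(d)=4-\frac{15}{4}\cdot\frac{\log_2 d}{d}+O(1/d).$$

**Corollary 3.** *Let $p=p(n)\le1$ satisfy $d\ge\log n-O(1)$, and let $\kappa=15/(64(\log2)^3)\approx0.704$.*

*(a) $T=\log_4(1/p)+\log_2\log d+\kappa\,\dfrac{\log n\log d}{d}+O_P(1)$.*

*(b) Whp, both $T$ and $\mathbb E[T\mid G]$ equal $(1+o(1))\big(\log_2\log_2n+\log_4(1/p)\big)$.*

*(c) If $p\to0$ and $d\gg\log n$, then (2) also holds with $\tau=\log_4(1/p)+\kappa\log n\log d/d$.*

Part (b) closes the gap in [4], and Theorem 1 identifies the exact round in which the process ends. The term with $\kappa$ is unbounded when $d\ll\log n\log\log n$.

Since $\Theta$ is independent of $G$, even the conditional law of $T$ given $G$ is within $o_P(1)$, in total variation, of the law of the right side of (2). In particular, in the window $d=\log n+O(1)$, the theorem gives the law of $pt_{pzf}(G,v)$ conditioned on connectivity.

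### Outline

Let $x_t$ be $p$ times the number of blue vertices after $t$ rounds. While $x_t$ is small, it grows at rate $\lambda$. When $x_t$ is of order 1, it follows the map $x\mapsto4x+x^2$, which becomes $\theta\mapsto2\theta$ under the substitution $x=2\cosh\theta-2$. After that, $x_t$ roughly squares in each round. The process ends when $\theta$ passes $\log(d\log n)$.

Two ideas come from [4]: a tree-like blue set grows by a factor of about 4, and the edges among newly blue vertices produce the squaring. The function $H$ below is the classical reproductive value of an age-dependent branching process (see [6]). Panagiotou and Reisser [9] gave a comparable description of the runtime of the *pull* protocol on $K_n$ in terms of a martingale limit.

### Conventions

The letters $C,c$ denote positive constants that may change from line to line, and $n$ is large. Besides the inequalities of Markov, Chebyshev and Chernoff, we use two standard facts.

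* A sum of independent Bernoulli$(\pi_i)$ variables with mean $\mu$ is within $\min(1,1/\mu)\sum\pi_i^2$ of $\mathrm{Po}(\mu)$ in total variation [2]. Also, $\mathrm{Po}(\mu)$ is within $|\mu-\mu'|$ of $\mathrm{Po}(\mu')$.
* If the offspring law of a Galton–Watson process is nonconstant, has finite variance and has no mass at 0, then the population divided by its mean converges a.s. to a positive limit without atoms [1, Chapter I].

We also use the elementary bounds $\mathbb E(1+\mathrm{Bin}(N,p))^{-1}\le1/(Np)$, $\mathbb E(D^*)^{-1}=(1-e^{-d})/d$ and $\mathbb E(D^*)^{-2}\le2/d^2$.

## 2. The two auxiliary chains

**Lemma 4.** *For each $q\in[0,1]$, the limit $\Theta_q$ exists a.s., lies in $(0,\infty)$ and has no atoms. If $q>0$, then a.s. $\beta_{t+1}\sim\Psi(\beta_t)\sim q\beta_t^2$.*

*Proof.* If $q=0$, then $3\beta_t-2$ is a Galton–Watson process with offspring law $1+3\,\mathrm{Po}(1)$, of mean 4. The claim follows, and $4^{-t}(3\beta_t-2)\to3\Theta_0^2$.

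Let $q>0$. Since $\Psi\ge1$, we have $\beta_t\to\infty$. For every $b$, sample in advance the increment $P_b$ to be used at the first visit to $b$. By Chernoff's bound and Borel–Cantelli, a.s. both $\Psi(b)$ and $P_b$ equal $qb^2+O(b^{1.1})$, with random implied constants. Hence large states are visited at most once, and
$$\log(q\beta_{t+1})=2\log(q\beta_t)+O(\beta_t^{-0.9}).$$
As $\beta_t$ is nondecreasing, it follows that $\Theta_q$ exists, is finite, and satisfies $\log(q\beta_t)=2^t\Theta_q+O(\beta_t^{-0.9})$. It is positive because $\beta_t\to\infty$.

Fix $\theta>0$ and put $\gamma_t=q^{-1}\exp(2^t\theta)$. On $\{\Theta_q=\theta\}$, a.s. for all large $t$,
$$\Psi(\beta_{t-1})\ge\gamma_t/2\quad\text{and}\quad|\beta_t-\gamma_t|\le\gamma_t^{1/4}.$$
Every atom of $\mathrm{Po}(\mu)$ has mass $O(\mu^{-1/2})$, so for a given $t$ this event has probability $O(\gamma_t^{-1/4})$. Fatou's lemma gives $\mathbb P(\Theta_q=\theta)=0$. ∎

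Put $V(y,D)=y^{3/2}D^{-1/2}$. Write $\mathbb E_y$ for expectation for the star chain with fixed $D$ and $Y_0=y$.

**Lemma 5.** *For large $d$ we have $3.6\le\lambda\le4$ and $\lambda=4-O(d^{-1/2})$. Moreover, there is a function $H(y,D)\ge0$, defined for $D\ge1$ and $1\le y\le D+1$, such that*

* **(H1)** $0\le y-H(y,D)\le CV(y,D)$ *and* $|H(y+1,D)-H(y,D)|\le C$;
* **(H2)** $\mathbb E_y(Y_1-y)\le3H(y,D)$;
* **(H3)** $\mathbb EH(2,D^*)=\lambda-2$ *and* $\mathbb E_yH(Y_1,D)+(\lambda-2)\mathbb E_y(Y_1-y)=\lambda H(y,D)$.

*Proof.* Let $\iota(y)=y(y-1)/D$, so that $\iota(y)\le\min\{y,V(y,D)\}$. We have $\mathbb E_yY_1=2y-\iota(y)$ and
$$\mathbb E_yY_1^2\le4y^2+y\le5y^2.\tag{3}$$
Since $5^{3/4}<3.5$, Jensen's inequality gives $\mathbb E_yV(Y_j,D)\le3.5^jV(y,D)$.

For $\zeta\in[3.6,4]$ define
$$h_\zeta(y,D)=\sum_{j\ge1}\zeta^{-j}\mathbb E_y(Y_j-Y_{j-1}),\qquad \ell_\zeta(y,D)=\sum_{j\ge0}\zeta^{-j}\mathbb E_y\iota(Y_j)\le CV(y,D).$$
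Let $g=\sum_{j\ge0}\zeta^{-j}\mathbb E_yY_j$. Then $\zeta(g-y)=2g-\ell_\zeta$ and $\zeta h_\zeta=g-\ell_\zeta$. Eliminating $g$ gives
$$(\zeta-2)h_\zeta(y,D)=y-(1-1/\zeta)\,\ell_\zeta(y,D).\tag{4}$$
Since $\mathbb E\ell_\zeta(2,D^*)=O(d^{-1/2})$, we get $\mathbb Eh_4(2,D^*)\le1<\mathbb Eh_{3.6}(2,D^*)$. So $\lambda\in[3.6,4]$, and (4) yields
$$4-\lambda=(1-1/\lambda)\,\mathbb E\ell_\lambda(2,D^*)=O(d^{-1/2}).\tag{5}$$

Set $H=(\lambda-2)h_\lambda$. The first term of the series for $h_\lambda$ gives (H2). Equation (1) and conditioning on the first step give (H3). Equation (4) gives the first part of (H1).

For the Lipschitz bound, couple chains $Y,Y'$ started at $y,y+1$ by using the same uniform variable for each leaf in each round. Then $Y'_j\ge Y_j$. Both $y\mapsto2y-\iota(y)$ and $\iota$ are 2-Lipschitz on $\{1,\dots,D+1\}$. Hence $\mathbb E(Y'_j-Y_j)\le2^j$, and $\ell_\lambda$ is $C$-Lipschitz in $y$. By (4), so is $H$. ∎

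**Proof of Theorem 2.** For $i=1,2,3$ we have $\mathbb E_yY_1^i\le2^iy^i+Cy^{i-1}$. Hence $\mathbb E_2Y_j^i\le C2^{ij}$, uniformly in $D$. The variance of one step from $y$ is $(y-\iota(y))(1-y/D)=y+O(y^2/D)$. Therefore
$$\mathbb E_y(Y_1^2+Y_1/2)=4(y^2+y/2)+O(y^3/D).$$
Iterating from $y=2$ gives $\mathbb E_2(Y_j^2+Y_j/2)=5\cdot4^j+O(8^j/D)$. Subtract $\frac32\mathbb E_2Y_j$, divide by $D$ and average over $D=D^*$ to obtain
$$\mathbb E\,\iota(Y_j)=5\cdot4^j/d+O(2^j/d+8^j/d^2).$$

Let $k=\lfloor\log_2d\rfloor$. For $j\le k$, (5) gives $(4/\lambda)^j=1+O(jd^{-1/2})$, so
$$\sum_{j\le k}\lambda^{-j}\,\mathbb E\,\iota(Y_j)=\frac{5k+O(1)}{d}.$$
Since $\mathbb E\,\iota(Y_j)\le d+2$, the terms with $j>k$ contribute $O(d\lambda^{-k})=O(1/d)$. Substituting into (5), where $1-1/\lambda=3/4+O(d^{-1/2})$, proves the theorem. ∎

## 3. One round of the process

From now on assume the hypotheses of Theorem 1. Let $B_t$ and $U_t$ be the blue and white sets after $t$ rounds, with sizes $b_t$ and $m_t$. For $u\in B_t$ put
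$$D_u=\deg u,\qquad y_u=|N[u]\cap B_t|,\qquad r_u=|N(u)\cap U_t|=D_u+1-y_u .$$
Define
$$S_t=\sum_{u\in B_t}y_u,\qquad R_t=\sum_{u\in B_t}V(y_u,D_u),\qquad Z_t=\sum_{u\in B_t}H(y_u,D_u),$$
$$x_t=pb_t,\qquad s_t=pS_t,\qquad z_t=p(b_t-b_{t-1}).$$

Let $F_u$ be the set of vertices forced by $u$ in round $t+1$. Put
$$f_u=|F_u|,\qquad f=\sum_u f_u,\qquad A=\bigcup_u F_u,\qquad a=|A|.$$
Also put $\mu_u=r_uy_u/D_u$ and $\mu=\sum_u\mu_u$. We suppress $t$ in these symbols. Since $\mu_u=y_u-y_u(y_u-1)/D_u$, and by (H1) and (H2),
$$0\le S_t-\mu\le R_t,\qquad 0\le S_t-Z_t\le CR_t,\qquad\mu\le3Z_t.\tag{6}$$

Let $g_u=|N(u)\cap A\setminus F_u|$ for $u\in B_t$, and let $e(A)$ be the number of edges inside $A$. Counting the new edges of the blue subgraph gives
$$S_{t+1}=S_t+3a+2J_t,\qquad\text{where }J_t=(f-a)+\sum_{u\in B_t}g_u+e(A).\tag{7}$$

Let $\mathcal F_t$ be generated by all forces in the first $t$ rounds, the graph $G[B_t]$, and the degrees of the vertices of $B_t$. Let $\mathcal F_t^+$ include, in addition, the sets $F_u$ of round $t+1$.

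**Lemma 6.** *Given $\mathcal F_t$, the sets $N(u)\cap U_t$, $u\in B_t$, are independent uniform $r_u$-subsets of $U_t$. Given $\mathcal F_t^+$, the sets $N(u)\cap U_t\setminus F_u$ are independent uniform $(r_u-f_u)$-subsets of $U_t\setminus F_u$. In both cases $G[U_t]$ is independent of these sets and is a binomial random graph with edge probability $p$.*

*Proof.* Given $G$, the probability of a specified history of forces ending with blue set $B$ depends only on $G[B]$ and the degrees of the vertices of $B$. So the law of $G$ given $\mathcal F_t$ is that of $G(n,p)$ conditioned on these data alone. This proves the statements about $\mathcal F_t$. Next, each possible set $N(u)\cap U_t$ containing a specified set $F$ gives the same probability to the event $F_u=F$. This proves the statements about $\mathcal F_t^+$. ∎

Given $\mathcal F_t$, the sets $F_u$ are therefore independent. For distinct $w,w'\in U_t$ they satisfy $\mathbb P(w\in F_u)=\mu_u/m_t$ and $\mathbb P(w,w'\in F_u)\le(\mu_u/m_t)^2$. So the events $\{w\notin A\}$ are pairwise nonpositively correlated. Thus, given $\mathcal F_t$,
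$$\mathbb E\,m_{t+1}=m_t\prod_{u\in B_t}(1-\mu_u/m_t),\qquad \operatorname{Var}a=\operatorname{Var}m_{t+1}\le\min\{\mathbb Ea,\ \mathbb Em_{t+1}\}.\tag{8}$$
Also, $f$ is a sum of independent Bernoulli variables with total mean $\mu\le S_t$. So, given $\mathcal F_t$,
$$\operatorname{Var}f\le S_t,\qquad\mathbb Ea^i\le\mathbb Ef^i\le CS_t^i\quad(i=1,2,3).\tag{9}$$

Let $\mathcal D$ be the event that $v$ is not isolated and $G$ has maximum degree at most $10d$. By Chernoff's bound, $\mathcal D$ holds whp. Call a time $t$ *regular* if $b_t\le n/2$ and $1\le D_u\le10d$ for all $u\in B_t$. This event belongs to $\mathcal F_t$. At a regular time, for $u\in B_t$ and $w\in U_t\setminus F_u$,
$$\mathbb P(w\in N(u)\mid\mathcal F_t^+)=\frac{r_u-f_u}{m_t-f_u}\le\frac{r_u}{m_t}\le20p.\tag{10}$$

**Lemma 7.** *At a regular time $t$, write $S=S_t$ and $s=s_t$. Conditionally on $\mathcal F_t$:*

*(a) $\mathbb E(f-a)\le S^2/n$ and $\mathbb EJ_t\le CpS^2$;*

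*(b) $\mathbb E|Z_{t+1}-\lambda Z_t|\le C(\sqrt S+pS^2)$;*

*(c) $\mathbb E\big[R_{t+1}\mathbf 1_{\{b_{t+1}\le n/2\}}\big]\le\big(\sqrt5+C\sqrt{s+s^2}\big)^{3/2}R_t+C(1+s)^2Sd^{-1/2}$.*

*Proof.* Primes denote values at time $t+1$. Thus $y_u'=y_u+f_u+g_u$ for $u\in B_t$. Given $\mathcal F_t^+$, the numbers $r_w'$, $w\in A$, are independent $\mathrm{Bin}(m_{t+1},p)$ variables, independent of $G[B_{t+1}]$.

(a) We have $f-a\le\sum_{u<u'}|F_u\cap F_{u'}|$, which has mean at most $S^2/(2m_t)\le S^2/n$. Given $\mathcal F_t^+$, the other two terms of $J_t$ have total mean at most $20pb_ta+pa^2$, by (10). Now use (9), $b_t\le S$ and $1/n\le p$.

(b) Given $\mathcal F_t^+$, couple each $1+r'_w$, $w\in A$, independently with a copy of $D^*$. By Poisson approximation, each coupling fails with probability at most $p+pb_{t+1}$. By (9), the expected number of failures is at most $CpS^2$. Add $f-a$ further independent copies, obtaining $D_1^*,\dots,D_f^*$, and set
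$$\widetilde Z=\sum_{u\in B_t}H(y_u+f_u,D_u)+\sum_{i=1}^fH(2,D_i^*).$$

We compare $Z_{t+1}$ with $\widetilde Z$ term by term, using (H1).

* An old vertex $u$ contributes an error of at most $Cg_u$.
* A new vertex $w$ with $y'_w\ge3$ contributes at most $y'_w\le3(y'_w-2)$.
* A new vertex with $y'_w=2$ has degree $1+r'_w$. It contributes nothing unless its coupling fails, and then at most 2.
* Each of the $f-a$ extra copies contributes at most 2.

By (7), $\sum_ug_u+\sum_{w\in A}(y'_w-2)=2J_t+a-f\le2J_t$. Hence $\mathbb E|Z_{t+1}-\widetilde Z|\le CpS^2$.

By (H3),
$$\mathbb E[\widetilde Z\mid\mathcal F_t^+]=\sum_{u\in B_t}\big(H(y_u+f_u,D_u)+(\lambda-2)f_u\big),$$
and this has mean $\lambda Z_t$. It is a sum of $C$-Lipschitz functions of the independent variables $f_u$, so its variance is at most $CS$. Moreover, $\operatorname{Var}(\widetilde Z\mid\mathcal F_t^+)\le4f$. Thus $\operatorname{Var}\widetilde Z\le CS$, which proves (b).

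(c) Given $\mathcal F_t^+$, each $g_u$ is hypergeometric with mean at most $20pa$ and variance at most its mean. So $\mathbb Eg_u^2\le C(s+s^2)$. By (3),
$$\|y_u'\|_2\le\big(\sqrt5+C\sqrt{s+s^2}\big)y_u.$$
By Jensen's inequality, the old vertices contribute at most the first term in (c).

For $w\in A$, let $c_w\ge1$ count the vertices that force $w$, and let $k_w$ count its other neighbours in $B_{t+1}$. Then $y_w'\le2c_w+k_w$. For each $w\in U_t$, the number of vertices forcing $w$ is a sum of independent Bernoulli variables with total mean at most $S/m_t$. Hence
$$\mathbb E\sum_{w\in A}c_w^2\le S+S^2/m_t\le S(1+2s).$$
Given $\mathcal F_t^+$, each $k_w$ is such a sum with mean at most $20p(b_t+a)$. By (9),
$$\mathbb E\sum_{w\in A}k_w^2\le\mathbb E\big[a(1+20p(b_t+a))^2\big]\le CS(1+s)^2.$$
Finally, $V(y'_w,D_w)\le(y_w')^2(1+r'_w)^{-1/2}$. Given $\mathcal F_t^+$, the two factors are independent, and the second has mean at most $(2/d)^{1/2}$ if $b_{t+1}\le n/2$. This proves (c). ∎

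**Lemma 8.** *Let $t\ge1$. Given $\mathcal F_{t-1}^+$, if $b_t\le n/2$ and $z_t>0$, then with probability at least $1-C/z_t$,*
$$\mu\ge\frac{z_t^2}{16p}\qquad\text{and}\qquad z_{t+1}\ge\frac{\min\{z_t^2,d\}}{64}.$$

*Proof.* We may assume $z=z_t\ge2$. Let $A'=B_t\setminus B_{t-1}$, a set of size $z/p$. By Lemma 6, each $u\in A'$ has a binomial number of neighbours in $A'$, with mean $z-p\ge z/2$. It also has a binomial number of neighbours in $U_t$, with mean $pm_t\ge z$.

By Chebyshev's inequality, both numbers are at least $z/4$ except with probability $C/z$. By Markov's inequality, this holds for at least half of $A'$ except with probability $C/z$. Each such vertex has $\mu_u\ge y_ur_u/(y_u+r_u)\ge z/8$. This gives the bound on $\mu$.

By (8), $\mathbb E[a\mid\mathcal F_t]\ge m_t(1-e^{-\mu/m_t})\ge\frac12\min\{\mu,m_t\}$. Chebyshev's inequality and (8) then give $a\ge\frac14\min\{\mu,m_t\}$, except with probability $C/\min\{\mu,m_t\}\le C/z$. ∎

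## 4. The first rounds

**Lemma 9.** *The process can be coupled with a copy of $(\Psi,\beta)$ that is independent of $G$ so that, for every fixed $k$, whp $(b_t,S_t)=(\beta_t,\Psi(\beta_t))$ for all $t\le k$.*

*Proof.* Suppose that $q=0$. We have $R_0=o_P(1)$. By induction using (7) and Lemma 7(a),(c), every fixed time $t$ is whp regular and satisfies $S_t=O_P(1)$, $R_t=o_P(1)$, and whp $J_t=0$.

Given $G$ and the past, $f$ is a sum of independent Bernoulli variables whose squared means sum to at most $\sum y_u^2/D_u\le2R_t$. By (6), its law is within $3R_t$ of $\mathrm{Po}(S_t)$. As long as $(b_t,S_t)=(\beta_t,3\beta_t-2)$, couple $f$ optimally with $\beta_{t+1}-\beta_t$, given $G$ and the past. After a disagreement, continue the two processes independently. Then $\beta$ has its correct law given $G$. By (7), agreement persists whenever the coupling succeeds and $J_t=0$.

Suppose that $q>0$. By Chernoff's bound, whp $G$ has the following property. For all sets $X'\subseteq X$ of bounded size, the number of vertices $w\notin X$ with $N(w)\cap X=X'$ is
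$$\big(q^{|X'|}(1-q)^{|X\setminus X'|}+o(1)\big)n.$$
Fix such a graph. While the blue set is bounded, the $f_u$ are independent and asymptotically $\mathrm{Po}(y_u)$. Given these numbers, reveal the forced vertices one at a time. Each is uniform among the white neighbours of its forcer that this forcer has not yet selected. So whp it is new, and its adjacencies to the previously revealed vertices other than its forcer are asymptotically independent Bernoulli$(q)$ variables.

The $i$th blue vertex, $i\ge2$, thus brings one forcing edge and $i-2$ such variables, and $\sum_{i=2}^b(i-2)=\binom{b-1}2$. Hence, for fixed $k$, the conditional law of $(b_t,S_t)_{t\le k}$ given $G$ is within $o_P(1)$, in total variation, of the law of $(\beta_t,\Psi(\beta_t))_{t\le k}$. The same then holds for some $k=k_n\to\infty$. Couple these vectors optimally given $G$, and sample the rest of $(\Psi,\beta)$ from its conditional law. ∎

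Fix this coupling, let $\Theta$ be the limit variable of $\beta$, and put
$$\theta_t=2^{t-\tau}\Theta,\qquad L=\log(d\log n).$$
Note that $L\to\infty$ and $\log d\le L\le2\log d+o(1)$. In what follows we never condition on $\Theta$, so the estimates of Section 3 remain valid.

## 5. Exponential growth and the transition

**Proposition 10.** *Suppose that $q=0$. For each fixed integer $j$, at time $t=\lfloor\tau\rfloor+j$,*
$$x_t=2\cosh\theta_t-2+o_P(1),\qquad s_t=3x_t+x_t^2+o_P(1).$$

*Proof.* Let $k$ be a large fixed integer and put $t_1=\lfloor\tau\rfloor-k$. Constants $C$ do not depend on $k$. Write $X\rightsquigarrow X'$ if
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P(|X-X'|>\varepsilon)=0\quad\text{for every }\varepsilon>0.$$
Recall that $p=\lambda^{-\tau}$.

**Step 1: up to time $t_1$.** Let $\nu$ be the first time $t$ that is not regular or has $S_t>k\lambda^t$. Put
$$\eta_t=\lambda^{-t}\big(|Z_{t+1}-\lambda Z_t|+|f-\mu|+J_t\big)\mathbf 1_{\{t<\nu\}}.$$
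By (9) and Lemma 7, $\mathbb E\eta_t\le C(\sqrt k\,\lambda^{-t/2}+k^2\lambda^{t-\tau})$. Thus, for every $i\ge0$,
$$\mathbb E\sum_{i\le t<t_1}\eta_t\le C\big(\sqrt k\,3^{-i/2}+k^23^{-k}\big).\tag{11}$$

Let $\Gamma=1+\sum_{t<t_1}\eta_t$, so that $\mathbb E\Gamma\le C\sqrt k$. For $t<\min\{\nu,t_1\}$, telescoping gives $Z_t\le\Gamma\lambda^t$. Then (6) and (7) give
$$S_{t+1}-S_t\le3f+2J_t\le9Z_t+3\lambda^t\eta_t\le12\Gamma\lambda^t.$$
Hence $S_t\le6\Gamma\lambda^t$ for all $t\le\min\{\nu,t_1\}$.

Suppose that $\mathcal D$ holds and $\nu\le t_1$. Then $S_\nu>k\lambda^\nu$: the only other possibility is $b_\nu>n/2$, and $n/2>kn/d\ge k\lambda^\nu$. So $\Gamma>k/6$. By Markov's inequality, the event $\Omega_k=\{\nu>t_1\}$ satisfies
$$\mathbb P(\Omega_k)\ge1-C/\sqrt k-o(1).\tag{12}$$

For $t\le t_1$ with $t<\nu$ we have $s_t\le k3^{-k}$. So, for large $k$, Lemma 7(c) shows that $\rho_t=\mathbb E[R_t\mathbf 1_{\{t<\nu\}}]$ satisfies
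$$\rho_{t+1}\le3.5\rho_t+Ck\lambda^td^{-1/2}\qquad(t<t_1).$$
Since $\rho_0\le Cd^{-1/2}$ and $\lambda\ge3.6$, it follows that
$$\rho_{t_1}\le Ck\lambda^{t_1}d^{-1/2}.\tag{13}$$

By (6), (12) and (13), $\lambda^{-t_1}(S_{t_1}-Z_{t_1})\rightsquigarrow0$. By (12) and by (11) with $i=k$, $\lambda^{-t_1}Z_{t_1}-\lambda^{-k}Z_k\rightsquigarrow0$. For fixed $k$ we have $R_k=o_P(1)$ and $\lambda\to4$, so Lemma 9 gives
$$\lambda^{-k}Z_k=4^{-k}(3\beta_k-2)+o_P(1).$$
Therefore $\lambda^{-t_1}S_{t_1}\rightsquigarrow3\Theta^2$. As $\lambda^{t_1-\tau}\sim4^{t_1-\tau}$ for fixed $k$, we conclude that
$$s_{t_1}/(3\theta_{t_1}^2)\rightsquigarrow1.\tag{14}$$

**Step 2: a law of large numbers.** Work on $\Omega_k\in\mathcal F_{t_1}$. Suppose that a deterministic time $t=t(n)\ge t_1$ satisfies
$$s_t=O_P(1),\qquad pR_t=o_P(1).\tag{15}$$
By (13), this holds at $t_1$. Under (15) we have $b_t\le b_{t+1}=O_P(n/d)$, so both $t$ and $t+1$ are whp regular. By (7) and Lemma 7, (15) then holds at $t+1$. So it holds at $t_1+i$ for every fixed $i\ge0$.

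At such a time, (6) and (9) give $pf=s_t+o_P(1)$. By Lemma 7(a), $p(f-a)$ has conditional mean at most $s_t^2/d$. Thus
$$pa=s_t+o_P(1).\tag{16}$$

By Chernoff's bound, the expected number of vertices of $G$ whose degree differs from $d$ by more than $d^{2/3}$ is at most $2n\exp(-cd^{1/3})=o(n/d)$. Together with $\mathcal D$, this gives $\sum_{u\in B_t}D_u=db_t+o_P(n)$. Both $S_t$ and $f$ are $o_P(n)$, so also $\sum_u(r_u-f_u)=db_t+o_P(n)$.

Uniformly in $u$, we have $m_t-f_u=(1-o_P(1))n$. By Lemma 6 and (10),
$$\mathbb E\Big[\sum_ug_u\,\Big|\,\mathcal F_t^+\Big]=\sum_u\frac{(r_u-f_u)(a-f_u)}{m_t-f_u}=a\sum_u\frac{r_u-f_u}{m_t-f_u}-O(pf)=pab_t+o_P(1/p).$$
The conditional mean of $e(A)$ is $p\binom a2$. Both $\sum g_u$ and $e(A)$ have conditional variance at most their conditional mean, which is $O_P(1/p)$. Since $p\to0$, Chebyshev's inequality and (16) give $pJ_t=x_ts_t+s_t^2/2+o_P(1)$. By (7),
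$$x_{t+1}=x_t+s_t+o_P(1),\qquad s_{t+1}=4s_t+2x_ts_t+s_t^2+o_P(1).\tag{17}$$

**Step 3: solving the recursion.** Let $I_t=s_t-3x_t-x_t^2$. Substituting (17) shows that $I_{t+1}=I_t+o_P(1)$. On $\Omega_k$ we have $x_{t_1}\le s_{t_1}\le k3^{-k}$, so $|I_{t_1}|\le5k3^{-k}$.

Now let $k\to\infty$ and use (12). At every time $t=\lfloor\tau\rfloor+j$ with $j$ fixed, we obtain, unconditionally,
$$s_t=3x_t+x_t^2+o_P(1),\qquad x_{t+1}=4x_t+x_t^2+o_P(1).\tag{18}$$

Define $\phi_t\ge0$ by $x_t=2\cosh\phi_t-2$. By (18) and the uniform continuity of $\operatorname{arcosh}$, we have $\phi_{t+1}=2\phi_t+o_P(1)$. Hence, for fixed $j$ and $k$,
$$\phi_t/\theta_t=\phi_{t_1}/\theta_{t_1}+o_P(1).$$
Since $x_{t_1}\rightsquigarrow0$, relations (14) and (18) give $x_{t_1}/\theta_{t_1}^2\rightsquigarrow1$. As $2\cosh\phi-2\sim\phi^2$ near 0, we get $\phi_{t_1}/\theta_{t_1}\rightsquigarrow1$. The ratio $\phi_t/\theta_t$ does not depend on $k$, so it tends to 1 in probability. Since $\theta_t=O_P(1)$, the proposition follows. ∎

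## 6. Doubly exponential growth

We return to general $q\in[0,1]$.

**Proposition 11.** *Fix $0<\varepsilon<1/10$. Whp, every time $t$ with $L/8\le\theta_t\le\log(d/2)/(1+\varepsilon)$ satisfies*
$$\log z_t\ge(1-\varepsilon)\theta_t,\qquad\log x_t\le(1+\varepsilon)\theta_t,\qquad\log(1+s_t)\le2(1+\varepsilon)\theta_t.\tag{19}$$

*Proof.* Fix a large $K$ and put $t_*=\lfloor\tau\rfloor+k$. We can choose the constant $k$ so large that, for large $n$, the following holds with probability at least $1-1/K$: the inequalities (19) hold at $t_*$ with $\varepsilon/2$ in place of $\varepsilon$, and
$$\varepsilon\theta_{t_*}/2\ge\log(64K).\tag{20}$$
For $q=0$ this follows from Proposition 10, applied at $t_*-1$ and $t_*$. For $q>0$ it follows from Lemmas 4 and 9.

At a regular time, (7) and Lemma 7(a) give $\mathbb E[1+s_{t+1}\mid\mathcal F_t]\le C(1+s_t)^2$. Also, $\mathbb E[x_{t+1}\mid\mathcal F_t]\le2s_t$. By Markov's inequality, Lemma 8 and a union bound, with probability at least $1-C/K$ the following statements hold for all $i\ge0$, where $t=t_*+i$.

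1. If $t$ is regular, then $1+s_{t+1}\le K2^i(1+s_t)^2$ and $x_{t+1}\le K2^i(1+s_t)$.
2. If $b_t\le n/2$ and $z_t\ge K2^i$, then $z_{t+1}\ge\min\{z_t^2,d\}/64$.

Assume all these events and $\mathcal D$. We prove (19) by induction for all $t=t_*+j$, $j\ge0$, with $(1+\varepsilon)\theta_t\le\log(d/2)$.

Let $j\ge1$. At each earlier time $t'=t_*+i$, the induction hypothesis and (20) give
$$z_{t'}\ge(64K)^{2^i}\ge K2^i,\qquad z_{t'}^2\le x_{t'}^2\le e^{(1+\varepsilon)\theta_{t'+1}}\le d/2.$$
So $t'$ is regular, statement 1 applies, and $z_{t'+1}\ge z_{t'}^2/64$. Iterating, and using $\sum_{i\ge0}2^{-i-1}\log(K2^i)=\log(2K)$, we obtain
$$\begin{aligned}
\log z_t&\ge2^j(\log z_{t_*}-\log64),\\
\log(1+s_t)&\le2^j\big(\log(1+s_{t_*})+\log(2K)\big),\\
\log x_t&\le2^{j-1}\log(1+s_{t_*})+2^j\log(2K).
\end{aligned}$$
Together with (20) and the bounds at $t_*$, these give (19).

Finally, whp $\theta_{t_*}<L/8$, so every time in the statement is covered. The total failure probability is at most $C/K+o(1)$, and $K$ is arbitrary. ∎

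## 7. The last two rounds

**Proposition 12.** *Fix $0<\varepsilon<1/10$, and let $\sigma=\min\{t\ge1:z_t\ge e^{(1+\varepsilon)L/4}\}$. Let $\mathcal E$ be the event that $\sigma$ is finite and regular, $b_\sigma\le n/4$, and $s_\sigma\le e^{(1-\varepsilon/2)L}$. Then*
$$\mathbb P(\mathcal E\cap\{T\ne\sigma+2\})\to0.$$

*Proof.* We have $\{\sigma=t\}\in\mathcal F_{t-1}^+$ and $\mathcal E\cap\{\sigma=t\}\in\mathcal F_t$, so the results of Section 3 apply at time $\sigma$. All statements below are made on $\mathcal E$. The expected number of isolated vertices of $G$ is $n(1-p)^{n-1}=O(1)$.

**Lower bound.** At time $\sigma$ we have $\mu_u\le b_\sigma\le m_\sigma/2$ for all blue $u$, and $S_\sigma/m_\sigma\le2s_\sigma/d=o(\log n)$. By (8),
$$\mathbb E[m_{\sigma+1}\mid\mathcal F_\sigma]\ge m_\sigma\exp(-2S_\sigma/m_\sigma)=n^{1-o(1)}.$$
By (8) and Chebyshev's inequality, whp $m_{\sigma+1}\ge\sqrt n$. Whp fewer vertices than this are isolated, so $T\ge\sigma+2$.

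For the upper bound, by passing to subsequences, it suffices to treat two cases.

**Upper bound when $d/\log n\to\infty$.** Let $A=B_{\sigma+1}\setminus B_\sigma$ and $z=p|A|$. By Lemma 8, whp
$$z^2/d\ge c\min\{(d\log n)^\varepsilon\log n,\ d\}\gg\log n.$$
Condition on $\mathcal F_\sigma^+$, and then reveal $G[A]$. Let $k_u$ denote the degrees in $G[A]$. Whp $\sum_{u\in A}k_u\ge p|A|^2/2$ and $k_u\le10d$ for all $u\in A$. The edges between $A$ and $U_{\sigma+1}$ are still independent, each with probability $p$.

Generate round $\sigma+2$ using independent uniform variables $\omega_{uw}\in[0,1]$: a blue vertex $u$ forces a white neighbour $w$ when $\omega_{uw}\le y_u/D_u$. On $\mathcal D$, a white vertex $w$ is certainly forced if some $u\in A$ is adjacent to $w$ and has $\omega_{uw}\le k_u/(10d)$. The probability that there is no such $u$ is
$$\prod_{u\in A}\Big(1-\frac{pk_u}{10d}\Big)\le\exp\Big(-\frac{z^2}{20d}\Big)=o(1/n).$$
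A union bound gives $T\le\sigma+2$ whp.

**Upper bound when $d=O(\log n)$.** Now $z_\sigma^2/d\ge cd^\varepsilon$. By Lemma 8 and (8), whp
$$\mathbb E[m_{\sigma+1}\mid\mathcal F_\sigma]\le ne^{-\mu/n}\le n\exp(-cd^\varepsilon).$$
So whp the set $U=U_{\sigma+1}$ has size at most $n/d^3$. Condition on such an outcome of $\mathcal F_\sigma^+$. By Lemma 6, the graph $G[U]$ and the sets $N(u)\cap U$, $u\in B_{\sigma+1}$, are independent.

Fix $w\in U$, and put $\pi_u=\mathbb P(w\in N(u))$ for $u\in B_{\sigma+1}$. By Lemma 6 and (10), $\pi_u\le20p\le1/2$. Given $w\in N(u)$, each other vertex of $U$ lies in $N(u)$ with probability at most $20p$. Hence
$$\mathbb P(N(u)\cap U=\{w\})\ge(1-\delta)\pi_u,\qquad\text{where }\delta=20p|U|\le20/d^2.$$
A blue vertex with exactly one white neighbour forces it with probability 1. Therefore
$$\mathbb P(w\in U_{\sigma+2})\le\prod_u(1-\pi_u+\delta\pi_u)\le e^{40\delta d}\prod_u(1-\pi_u).$$
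On the other hand,
$$\mathbb P(w\text{ is isolated})=(1-p)^{|U|-1}\prod_u(1-\pi_u).$$
So $\mathbb P(w\in U_{\sigma+2})\le(1+C/d)\,\mathbb P(w\text{ is isolated})$. An isolated vertex of $U$ stays white. Subtracting, we get
$$\mathbb P(w\in U_{\sigma+2},\ w\text{ is not isolated})\le(C/d)\,\mathbb P(w\text{ is isolated}).$$
Sum over $w$ and average over the outcomes on which we conditioned. The result is at most $C/d$ times the expected number of isolated vertices of $G$, which is $o(1)$. So whp $T\le\sigma+2$. ∎

## 8. Proofs of the main results

**Proof of Theorem 1.** The right side of (2) equals $T^*=\min\{t\in\mathbb Z:\theta_t\ge L\}$, and $L\le\theta_{T^*}<2L$.

By Lemma 4, the law of $\log_2\Theta$ modulo 1 has no atoms. So the largest mass that it gives to an arc tends to 0 with the length of the arc. Consequently the event
$$(1+3\varepsilon)L\le\theta_{T^*}\le(2-3\varepsilon)L\tag{21}$$
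has probability tending to 1 as $\varepsilon\to0$, uniformly in $n$.

Fix $\varepsilon\in(0,1/10)$. Assume (21), $\mathcal D$, and the conclusion of Proposition 11. That proposition covers both $T^*-3$ and $T^*-2$, because $\theta_{T^*-3}\ge L/8$ and, for large $n$,
$$(1+\varepsilon)\theta_{T^*-2}\le(2-\varepsilon)L/4\le\log(d/4).$$
For $1\le t\le T^*-3$ we get $z_t\le x_{T^*-3}<e^{L/4}$. On the other hand,
$$\log z_{T^*-2}\ge(1-\varepsilon)(1+3\varepsilon)L/4\ge(1+\varepsilon)L/4.$$
Thus $\sigma=T^*-2$. Moreover, (19) gives $x_\sigma\le d/4$ and $s_\sigma\le e^{(1-\varepsilon/2)L}$, so $\mathcal E$ holds.

By Proposition 12, $\mathbb P(T\ne T^*)$ is at most the probability that (21) fails, plus $o(1)$. Letting $\varepsilon\to0$ completes the proof. ∎

**Proof of Corollary 3.** By passing to subsequences, we may assume that $p$ converges. Theorem 2 gives
$$\log\lambda=\log4-\frac{15}{16}\cdot\frac{\log_2d}{d}+O(1/d).$$
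Since $\log(1/p)=\log n-\log d$, it follows that
$$\log_\lambda(1/p)=\log_4(1/p)+\kappa\,\frac{\log n\log d}{d}+O\Big(\frac{\log n}{d}\Big)+o(1).\tag{22}$$
Also, $\log_2L=\log_2\log d+O(1)$. So (a) follows from Theorem 1 when $q=0$. When $q>0$, the first and third terms in (a) are bounded, and (a) follows again.

Under the hypotheses of (c), the error in (22) is $o(1)$. Since $\Theta$ has no atoms, such a shift whp leaves the ceiling in (2) unchanged. This proves (c).

For (b), put $M=\log_2\log_2n+\log_4(1/p)$. If $d\ge\sqrt n$, then (a) gives $T=M+O_P(1)$. If $d<\sqrt n$, it gives $T=M+O_P(\log\log n)$, while $M\ge\frac12\log_4n$. In both cases $T/M\to1$ in probability. This also gives the lower bound on $\mathbb E[T\mid G]$.

For the upper bound we use monotonicity [4, Lemma 2.2]: on any graph, the probability that a given set is blue after a given number of rounds is nondecreasing in the initial blue set. With the Markov property, this gives $\mathbb P(T>jt\mid G)\le\mathbb P(T>t\mid G)^j$ for all positive integers $j,t$. For fixed $\varepsilon>0$ and $t=\lceil(1+\varepsilon)M\rceil$ we have $\mathbb P(T>t\mid G)=o_P(1)$. Hence
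$$\mathbb E[T\mid G]\le\frac{t}{1-\mathbb P(T>t\mid G)}=(1+\varepsilon+o_P(1))M.$$
As $\varepsilon$ is arbitrary, (b) follows. ∎
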